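\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\msh}{\mu sh}
\newcommand{\mshc}{\mu sh_{W,\C-c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{re}
\DeclareMathOperator{\fib}{fib}

\title{Perverse microsheaves by ordinary truncation}
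\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that microstalks define a $t$-structure on the complex constructible
microsheaves of any exact complex symplectic manifold, and that in a generic
Darboux chart its truncation functors are computed stalk by stalk. This gives a
short proof of a theorem of C\^ot\'e, Kuo, Nadler and Shende, and removes the
need for a $\C^*$-action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P$ be a sheaf on a complex manifold, constructible for a complex analytic
Whitney stratification. One says that $P$ lies in perverse degrees $[a,b]$ if, at
each point $x$ of each stratum of complex dimension $d$, its stalk and costalk
satisfy
\begin{equation}\label{eq:perverse}
H^i(\iota_x^*P)=0 \ \text{ for } i>b-d, \qquad\qquad
H^i(\iota_x^!P)=0 \ \text{ for } i<a+d.
\end{equation}
These conditions define a $t$-structure, whose heart consists of the perverse
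sheaves \cite{BBD}.

Kashiwara and Schapira found that \eqref{eq:perverse} can be read off from the
microstalks at generic points of the microsupport \cite[Thm.~10.3.12]{KS}. In that
form it makes sense for objects given only on part of the cotangent bundle, and
this led to the microlocal perverse sheaves of Andronikof \cite{And} and Waschkies
\cite{Was}. C\^ot\'e, Kuo, Nadler and Shende \cite{CKNS} then constructed a
perverse $t$-structure on every complex contact manifold, and on every exact
complex symplectic manifold with a weight-1 $\C^*$-action.

\vspace{2mm}
In this article we give a short construction of their $t$-structure. It uses
nothing about perverse sheaves, and it does not use the $\C^*$-action.
\vspace{2mm}

Let $\cC$ be a compactly generated symmetric monoidal stable category with an
arbitrary $t$-structure. Let $(W,\lambda)$ be an exact complex symplectic manifold
of complex dimension $2n$. Fix a $(\cC,\{\cC^{\le0},\cC^{\ge0}\})$-orientation in
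the sense of \cite{CKNS}, that is, a Maslov datum lifting the canonical grading of
$W$. When $\cC$ is the derived category of a commutative ring with its usual
$t$-structure, there is a canonical choice. The constructions of \cite{Sh,NS} then
give a sheaf of stable categories $\msh_W$. An object supported on a complex
Lagrangian has a microstalk in $\cC$ at each smooth point. We recall what we need
of these notions in Section~\ref{sec:review}.

\begin{definition}[\cite{CKNS}]
The subsheaf $\mshc\subset\msh_W$ consists of the objects whose support is a
complex Lagrangian. Such an object belongs to $(\mshc)^{\le0}$, respectively
$(\mshc)^{\ge0}$, if all its microstalks lie in $\cC^{\le0}$, respectively
$\cC^{\ge0}$.
\end{definition}

\begin{theorem}\label{thm:main}
Over every open subset of $W$, the pair
$\big((\mshc)^{\le0},(\mshc)^{\ge0}\big)$ is a $t$-structure on $\mshc$.
\end{theorem}

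This settles the question left open after \cite[Def.~1.4]{CKNS}. Restricting to
$\C^*$-invariant open sets, we recover the $t$-structures of
\cite[Thms.~1.5, 1.6 and 6.17]{CKNS}. (Section 6 of that paper normalizes them by
an overall shift, which affects none of our statements.)

\begin{corollary}\label{cor:main}
If $V$ is a complex contact manifold with symplectization
$\pi:\widetilde V\to V$, the microstalk conditions define a $t$-structure on
$\pi_*\msh_{\widetilde V,\C-c}$. If the Liouville field of $W$ integrates to a
weight-1 $\C^*$-action, they define a $t$-structure on the restriction of $\mshc$
to the $\C^*$-invariant topology.
\end{corollary}

The same local description also controls morphisms.

\begin{theorem}\label{thm:hom}
For $\cF,\cG\in\mshc$, the sheaf $\cH om(\cF,\cG)$ is complex constructible.
Suppose that $\Hom(A,A')$ lies in degrees $[a,b]$ for every microstalk $A$ of $\cF$
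and every microstalk $A'$ of $\cG$, where $a$ and $b$ may be infinite. Then
$\cH om(\cF,\cG)[n]$ lies in perverse degrees $[a,b]$. In particular, over a field
it is perverse whenever $\cF$ and $\cG$ are in the heart.
\end{theorem}

\begin{remark}
In \cite{CKNS} the last assertion is stated with no condition on the coefficients,
but one is needed. For constant objects with values $A,A'$ on a smooth Lagrangian
disk, the Hom sheaf is constant with value $\Hom(A,A')$. Its shift by $n$ is not
perverse when $A=A'=\Z/2$ over $\Z$. So the assertion can hold for all objects of
the heart only if objects of $\cC^\heartsuit$ have no higher Ext groups, and in
that case Theorem~\ref{thm:hom} proves it.
\end{remark}

Here is the idea. In a generic Darboux chart, a complex Lagrangian is a finite
branched cover of a ball $B\subset\C^n$. A microsheaf on it is represented by a
sheaf $F$ on $B\times\R$ which jumps along the graphs of finitely many
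pluriharmonic functions $g_i$. We truncate $F$ stalk by stalk. This would give the
wrong answer for a ``finite bar'' $A_{\{g_1\le t<g_2\}}$, whose nonzero stalks are
$A$ but whose microstalks are $A$ and $A[-1]$. However, the length of the shortest
bar is a positive superharmonic function tending to zero at the center of $B$. By
the minimum principle there are no bars. The branch locus causes no trouble,
because the graphs over it have real codimension three.

For comparison, the proof in \cite{CKNS} represents a microsheaf along a whole
$\C^*$-orbit by a complex constructible sheaf. That step combines complex quantized
contact transformations, the generic position theorem of \cite{KK}, the doubling
theorem of \cite{NS,KL}, and a theorem of Waschkies \cite{Was} resting on
D'Agnolo's nonconvex cut-off \cite{DA}. The classical perverse $t$-structure, in
its microlocal form, is then passed to a quotient, and the symplectic case is
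deduced by a K\"unneth formula and equivariant descent. We use none of these
results. Since we work at one point, the convex cut-off lemma of \cite{KS} is
enough.

Several ingredients are borrowed. The strategy of generic position followed by a
cut-off is that of \cite{And,Was}, and our Lemma~\ref{lem:model} is a form of
\cite[Lem.~6.7, Prop.~6.9]{NS}. The operations on sheaves on $B\times\R$ come from
Tamarkin \cite{Tam}. The gluing of local truncations is the argument of
\cite[Lem.~6.5]{CKNS}. That ordinary truncation should suffice is suggested by the
description of perverse sheaves on $\C$ with no cohomology as ordinary sheaves
\cite{KKP}. It is also suggested by the theory of Stokes filtered local systems of
Deligne and Malgrange \cite{Sab}, and by its derived version \cite{PT}. In the
latter, pointwise splitting is part of the definition. The main step here is to
deduce splitting from the microsupport condition by the minimum principle.

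\section{Microsheaves on exact complex symplectic manifolds}\label{sec:review}

This section collects the definitions and standard facts on which the proof rests.

\subsection{Sheaves on manifolds}

Let $M$ be a real analytic manifold. Sheaves take values in $\cC$. As in
\cite{NS,CKNS}, we use the results of \cite{KS} with these coefficients; see also
\cite{RS}. Constructibility involves no finiteness condition on stalks, and $\Hom$
is the mapping spectrum, graded cohomologically. We write $A_Z$ for the constant
sheaf on a locally closed set $Z$, extended by zero, and $\Gamma_Z$ for sections
with support in $Z$.

A sheaf $F$ is \emph{microsupported in} $L\subset S^*M$ if every nonzero covector
in its microsupport $ss(F)$ represents a point of $L$. For $p\in S^*M$, the stalk
$\msh_p$ of the sheaf of microsheaves is the Verdier quotient of sheaves by those
whose microsupport misses $p$. We use freely the microsupport estimates for proper
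direct images and noncharacteristic inverse images \cite[\S5.4]{KS}, together with
the following facts.

\begin{itemize}
\item[(S1)] \cite[\S\S8.3--8.4]{KS} A sheaf microsupported in a closed subanalytic
Legendrian is constructible. The microsupport of a constructible sheaf lies in the
union of the conormals to the strata of a subanalytic stratification, which can be
chosen compatible with a given subanalytic set.

\item[(S2)] \cite[Prop.~6.6.1]{KS} If $Y$ is a submanifold and
$ss(F)\subset T^*_YM$ near $p$, then $F\cong A_Y$ in $\msh_p$ for some $A\in\cC$.
In particular, near $p$ the set $ss(F)$ is either empty or all of $T^*_YM$.

\item[(S3)] (Refined cut-off, \cite[Prop.~6.1.4]{KS}.) Let $\gamma\subset T^*_mM$
be a proper closed convex cone, $\gamma'\subset\gamma$ an open cone, and
$O\subset T^*_mM$ a conic neighborhood of $(\gamma\cap ss(F))\setminus\{0\}$. There
is a morphism $F'\to F$, invertible in $\msh_p$ for all $p\in\gamma'$, such that
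$ss(F')\cap T^*_mM\subset O\cup\{0\}$.

\item[(S4)] Constructible sheaves carry a $t$-structure for which all stalk
functors are $t$-exact.
\end{itemize}

For (S4), any two constructible sheaves are constructible for a common
triangulation \cite[\S8.2]{KS}. Such sheaves are functors from the poset of
simplices to $\cC$ (see \cite[\S8.1]{KS}, \cite[\S A.9]{HA}), and functors are
truncated objectwise. We write $\tau^{\le0}$ and $\tau^{\ge1}$ for these ordinary
truncations. They commute with restriction, and
$\tau^{\le0}(A_Z)=(\tau^{\le0}A)_Z$.

\subsection{Microsheaves and microstalks}

By definition, $\msh_W$ consists of the microsheaves on the real contact manifold
$(W\times\R,\,dw+\re\lambda)$ which are supported in $\{w=0\}$. A \emph{complex
Lagrangian} will mean an analytic set $\Lambda$ of pure dimension $n$ on whose
smooth locus $\lambda$ vanishes. For the support of a microsheaf this is the same
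as asking $d\lambda$ to vanish, because supports are coisotropic in $W\times\R$
\cite[Thm.~6.5.4]{KS}.

A \emph{Darboux chart} at $p\in W$ is a product of balls $B\times B'$ centered at
$p$, with holomorphic coordinates $(x,\xi)$ such that $d\lambda=d\xi\wedge dx$.
Write $\lambda=\xi\,dx+dh$ with $h(p)=0$. Then
\begin{equation}\label{eq:chart}
(x,\xi,w)\longmapsto\big(x,\ t=w+\re h(x,\xi)\,;\ \re(\xi\,dx)+dt\big)
\end{equation}
is an open contact embedding into $S^*(B\times\R)$. We denote the image of
$\Lambda\times\{0\}$ by $L$, and the image $(0,0;dt)$ of $(p,0)$ again by $p$.
Where $\Lambda$ is a graph $\xi=\xi(x)$, the function $g(x)=\re h(x,\xi(x))$
satisfies $dg=-\re(\xi\,dx)$. There $L$ is the upward conormal to $\{t=g(x)\}$.

Microstalks are defined up to isomorphism and up to tensoring with invertible
objects which preserve the $t$-structure of $\cC$. With this understood, we need
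three properties.

\begin{itemize}
\item[(M1)] In a Darboux chart, microsheaves on $W\times\R$ are identified via
\eqref{eq:chart} with microsheaves on $S^*(B\times\R)$.
\item[(M2)] Under this identification, where $\Lambda$ is a graph, the microstalk
of $A_{\{t\ge g(x)\}}$ is $A$.
\item[(M3)] The microstalk is locally constant along the smooth locus of $\Lambda$.
\end{itemize}

These restate the definitions in \cite[\S\S4.4--4.7 and 5.2]{CKNS}. Indeed, the
planes $\{dx=0\}$ form a complex polarization, which induces the canonical grading.
The chart is contractible, so the Maslov datum is homotopic to that of this
polarization, compatibly with gradings. This gives (M1). Along a smooth Lagrangian
disk, one makes the same comparison with a transverse complex polarization. This
identifies microsheaves with local systems by matching $A_{\{t\ge0\}}$ with $A$,
and the microstalk is defined as the stalk of the local system. This gives (M3).
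Along a graph, $\{dx=0\}$ is such a polarization, and the substitution
$t\mapsto t-g(x)$ gives (M2).

\section{Microsheaves in a generic chart}\label{sec:chart}

Throughout this section, $\Lambda$ is a complex Lagrangian and $p\in\Lambda$.

\subsection{Generic position}

\begin{lemma}\label{lem:generic}
There is a Darboux chart at $p$ in which the projection $\rho:\Lambda\to B$ is
proper with finite fibers, and $\rho^{-1}(0)=\{p\}$.
\end{lemma}

\begin{proof}
Start from any Darboux coordinates. The tangent cone of $\Lambda$ at $p$ is an
$(n-1)$-dimensional family of lines. The Lagrangian subspaces containing a given
line have codimension $n$ in the Lagrangian Grassmannian. So some Lagrangian
subspace contains none of these lines, and $p$ is isolated in its intersection with
$\Lambda$. Make this subspace $\{x=0\}$ by a linear symplectic change of
coordinates. Choose $B'$ with $\Lambda\cap(\{0\}\times\overline{B'})=\{p\}$, and
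then $B$ so small that $\Lambda$ misses $B\times\partial B'$. Now $\rho$ is proper.
Its fibers are compact analytic subsets of a ball, hence finite.
\end{proof}

Fix such a chart. We shrink $B$ whenever convenient; as we do so, $\rho^{-1}(B)$
shrinks to $p$. The Legendrian $L$ is closed, subanalytic, and finite over $B$. It
lies in $\{\sigma>0\}$, where $\sigma$ denotes the coefficient of $dt$ in a
covector. Its image in $B\times\R$ is the \emph{front}, which we may assume
bounded.

There is a nowhere dense analytic set $D\subset B$ such that $\rho$ is an
unramified covering over the connected open set $U=B\setminus D$. Over a small ball
in $U$, the set $\Lambda$ is a disjoint union of graphs. They give functions $g_i$
as above, and we put $Z_i=\{t\ge g_i(x)\}$. The $g_i$ are pluriharmonic, their
differentials are pairwise distinct at each point, and their values tend to $0$ as
$x\to0$. We call the numbers $g_i(x)$ the \emph{levels} at $x$.

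\subsection{Models}

A \emph{tower} is a sheaf $T$ on an open interval which is locally constant off a
finite set and has microsupport in $\{\sigma\ge0\}$. The last condition says that
each stalk maps isomorphically to the stalks just to its right. Thus a tower has
\emph{transition maps} $T_{c'}\to T_c$ for $c\le c'$, and it is an iterated
extension of a constant sheaf and sheaves $A_{\{t\ge c\}}$. Vertical lines are
noncharacteristic for $L$, so a sheaf microsupported in $L$ restricts to a tower on
each of them.

For an open interval $J$, let $q:B\times J\to B$ be the projection, and set
\[
F^J=\fib\big(F|_{B\times J}\longrightarrow q^!q_!(F|_{B\times J})\big).
\]
We use the same notation with $B$ replaced by a smaller ball or a point. This exact
functor commutes with restriction to vertical lines and kills constant sheaves. It
fixes $A_{\{t\ge g\}}$ if $g$ takes values in $J$, since a half-open interval has
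no compactly supported cohomology. So on a tower it replaces each stalk by the
fiber of its transition map to the lower end of $J$. In particular
$(T^J)^{J'}=T^{J'}$ for $J'\subset J$. If $F$ is microsupported in $L$ and the
front avoids a strip at the lower end of $B\times J$, then $q_!F$ is computed on
that strip. In that case $F^J$ vanishes on the strip and the cone of $F^J\to F$ is
constant.

\begin{definition}
A \emph{model} is a sheaf on $B\times\R$ which is microsupported in $L$ and
vanishes for $t\ll0$.
\end{definition}

A model is constructible by (S1), and it defines a microsheaf supported in
$\Lambda$ by (M1). Every germ at $p$ of such a microsheaf arises in this way:

\begin{lemma}\label{lem:model}
Let $F_1$ be a sheaf whose microsupport near $p$ lies in $L$. After shrinking $B$,
there are a model $F$ and a morphism $F\to F_1$, defined near the origin, which is
invertible in $\msh_p$.
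\end{lemma}

\begin{proof}
In the cotangent space at the origin, choose a proper closed convex conic
neighborhood $\gamma$ of $dt$ with $\gamma\cap ss(F_1)\subset\R_{\ge0}\,dt$. Apply
(S3) with $\gamma'$ and $O$ both equal to the interior of $\gamma$. We obtain
$F_2\to F_1$, invertible at $p$, such that $ss(F_2)$ meets this cotangent space
inside $\R_{\ge0}\,dt$. Microsupports are closed. So over a small neighborhood
$B\times J$ of the origin, all directions in $ss(F_2)$ are close to $p$, where
$ss(F_2)$ agrees with $ss(F_1)$. Hence $F_2$ is microsupported in $L$ on
$B\times J$. Shrink $B$ until the front lies over a compact subinterval of $J$. Let
$F$ be $F_2^J$, extended by zero below and as a constant sheaf above.
\end{proof}

Let $x\in U$, and let $A_i$ be the microstalk of a given sheaf $F$ on the $i$th
sheet over $x$. For each level $c$ at $x$, put
\[
E_c=\bigoplus_{g_i(x)=c}(A_i)_{Z_i}.
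\]

\begin{lemma}\label{lem:jump}
Suppose $F$ is microsupported in $L$ near $(x,c)$. Then near $(x,c)$ there is a
morphism $E_c\to F$ with constant cone.
\end{lemma}

\begin{proof}
The points of $L$ over $(x,c)$ are the distinct directions $p_i=dt-dg_i(x)$ with
$g_i(x)=c$. By the definition of microsupport, the functor
$(\Gamma_{Z_i}-)_{(x,c)}$ factors through $\msh_{p_i}$. It sends $A_{Z_i}$ to $A$.
By (S2), any sheaf microsupported in $L$ is isomorphic at $p_i$ to some
$A_{\partial Z_i}$, and hence to $A_{Z_i}$. So on such sheaves this functor
computes the microstalk and detects vanishing at $p_i$.

Since $\Gamma_{Z_i}F$ is constructible, its stalk $A_i$ equals its sections over a
small ball. Adjunction gives a map $(A_i)_{Z_i}\to F$ which induces the identity of
$A_i$, and so is invertible at $p_i$. The other summands of $E_c$ vanish at $p_i$.
Thus the cone of the sum of these maps has no nonzero microsupport over $(x,c)$,
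and it is constant nearby.
\end{proof}

\begin{corollary}\label{cor:stalks}
Every stalk of a model is a finite iterated extension of its microstalks over $U$.
\end{corollary}

\begin{proof}
Over $U$, apply Lemma~\ref{lem:jump} at each level, starting from $t\ll0$. In
general, the stalk at $(x,t)$ equals the stalk at $(x,t+\epsilon)$ for small
$\epsilon>0$. That point is off the front, so its stalk equals the stalk at a
nearby point over $U$.
\end{proof}

\subsection{Splitting}

Fix a model $F$. We show that over $U$ all these extensions are trivial.

\begin{definition}
An open interval $J$ \emph{splits} at $x\in U$ if every transition map of the tower
$F^J|_{\{x\}\times J}$ has a section. The \emph{width} of $J$ at $x$ is the
difference between the largest and smallest levels it contains. Let $\delta(x)$ be
the least width of an interval which does not split at $x$, or $\infty$ if there is
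none.
\end{definition}

Whether $J$ splits depends only on the levels it contains. An interval containing
at most one level always splits, so $\delta(x)>0$.

\begin{lemma}\label{lem:normal}
Let $x\in U$, let $J$ be an open interval whose endpoints are not levels at $x$,
and let $c_1<\dots<c_m$ be the levels in $J$. Over a small ball around $x$ the
following hold.
\begin{enumerate}
\item If $J$ splits at $x$, then $F^J\cong E_{c_1}\oplus\dots\oplus E_{c_m}$.
\item If $c_m-c_1=\delta(x)$, then
\[
F^J\cong E_{c_2}\oplus\dots\oplus E_{c_{m-1}}\oplus
\fib\big(e:E_{c_1}\to E_{c_m}[1]\big),
\]
where $e$ is given by a matrix of morphisms $e_{ij}:A_j\to A_i[1]$ in $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial. Take $\epsilon$ small, and the ball
small relative to $\epsilon$. The sheaf $F^J$ differs from $F$ by a constant sheaf,
so Lemma~\ref{lem:jump} gives a map $E_{c_m}\to F^J$ near $(x,c_m)$. It extends
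over all of $J$, because the source vanishes below and both sheaves are constant
above. Let $Q$ be its cone.

Over $J'=J\cap(-\infty,c_m-\epsilon)$ the sheaf $Q$ agrees with $F^{J'}$, and it is
constant from there on. In both cases $J'$ splits at $x$. By induction,
$Q\cong E_{c_1}\oplus\dots\oplus E_{c_{m-1}}$, and $F^J$ is the fiber of a map
$e:Q\to E_{c_m}[1]$.

Now $Q$ is constant on each of the contractible closed sets $Z_i$ occurring in
$E_{c_m}$. So $e$ is determined by its stalk at $(x,c_m)$, which is a matrix of
morphisms $A_j\to A_i[1]$. This stalk is the connecting map of the transition map
across $c_m$. If $J$ splits at $x$ it vanishes, which proves (1).

For (2), apply $(-)^{J''}$ with $J''=J\cap(c_1+\epsilon,\infty)$. This deletes the
summand $E_{c_1}$ of $Q$ and preserves the other components of $e$. The interval
$J''$ splits at $x$, so those components vanish by the same argument.
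\end{proof}

\begin{lemma}\label{lem:min}
If $\delta(x)<\infty$, then near $x$ the function $\delta$ is the minimum of a
nonempty set of the functions $g_i-g_j$.
\end{lemma}

\begin{proof}
For each pair of levels at $x$ differing by exactly $\delta(x)$,
Lemma~\ref{lem:normal}(2) provides a matrix. Let $I$ be the set of pairs $(i,j)$
indexing the nonzero entries of these matrices. Choose $\epsilon>0$ so that no
difference of levels at $x$ lies in $(\delta(x),\delta(x)+2\epsilon)$. Let $y$ be
close to $x$, so that in particular $|g_i(y)-g_i(x)|<\epsilon/2$ for all $i$.

Consider an interval $J'$ of width less than $\delta(x)+\epsilon$ at $y$. The
sheets with $g_i(y)\in J'$ have levels at $x$ differing by at most $\delta(x)$.
After shrinking $J'$ without losing any level, we may therefore assume
$J'\subset J$, where $J$ is one of finitely many intervals to which
Lemma~\ref{lem:normal} applies. Restrict the decomposition of $F^J$ to the line
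over $y$ and apply $(-)^{J'}$. This deletes the sheets with $g_i(y)\notin J'$. What
remains is a direct sum of towers $(A_i)_{\{t\ge g_i(y)\}}$ and, in case (2), the
fiber of the surviving submatrix of $e$.

If this submatrix is zero or absent, then $J'$ splits at $y$. Otherwise it is a
nonzero connecting map of a transition map, which then has no section. So $J'$
fails to split at $y$ exactly when it contains both $g_i(y)$ and $g_j(y)$ for some
$(i,j)\in I$. Taking $y=x$ shows that $I$ is nonempty. Since
$g_i(y)-g_j(y)<\delta(x)+\epsilon$ for $(i,j)\in I$, we conclude that
\[
\delta(y)=\min_{(i,j)\in I}\big(g_i(y)-g_j(y)\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:split}
Locally over $U$, every model is isomorphic to $\bigoplus_i(A_i)_{Z_i}$.
\end{proposition}

\begin{proof}
If $\delta(x)=\infty$, then Lemma~\ref{lem:normal}(1) with $J=\R$ gives the
decomposition near $x$, and hence $\delta=\infty$ near $x$. By Lemma~\ref{lem:min},
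the set where $\delta$ is finite is also open. As $U$ is connected, it remains to
rule out that $\delta$ is finite everywhere.

In that case $-\delta$ is a negative plurisubharmonic function on $U$, by
Lemma~\ref{lem:min}. It tends to $0$ at the origin, because all the levels do.
Being bounded above, it extends across the analytic set $D$, by upper limits, to a
plurisubharmonic function on $B$ \cite[Thm.~I.5.24]{Dem}. The extension attains its
maximum $0$ at the origin, so it vanishes identically. This contradicts $\delta>0$.
\end{proof}

\section{The perverse t-structure}

\subsection{Truncation of models}

We keep the chart of Section~\ref{sec:chart}, and write $M=B\times\R$.

\begin{proposition}\label{prop:truncate}
If $F$ is a model, then so are $\tau^{\le0}F$ and $\tau^{\ge1}F$. Their microstalks
over $U$ are the corresponding truncations of those of $F$.
\end{proposition}

\begin{proof}
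It suffices to treat $G=\tau^{\le0}F$, since $\tau^{\ge1}F$ is the cone of
$G\to F$. Off the front, $G$ is locally constant. Locally over $U$ it is
$\bigoplus(\tau^{\le0}A_i)_{Z_i}$, by Proposition~\ref{prop:split}. This gives the
microstalks. It also shows that $G$ is microsupported in $L$ away from the part
$\Sigma$ of the front lying over $D$. The subanalytic set $\Sigma$ has real
dimension at most $2n-2$, so its codimension in $M$ is at least three.

Next we check that $ss(G)\subset\{\sigma\ge0\}$. Let $G*1_{[0,\infty)}$ be the
direct image of $G\boxtimes1_{[0,\infty)}$ under addition of the two real
coordinates. This map is proper on the support, so the convolution has microsupport
in $\{\sigma\ge0\}$. The natural map $G*1_{[0,\infty)}\to G$ is invertible. Indeed,
this can be checked on vertical lines. There $G$ is a tower vanishing for $t\ll0$,
hence an extension of sheaves $A_{\{t\ge c\}}$, and for these it is clear.

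Let $X\subset S^*M$ be the set of directions in $ss(G)$ which are not in $L$, and
suppose it is nonempty. Choose a stratification for $G$ as in (S1), compatible with
$\Sigma$. Let $Y\subset\Sigma$ be a stratum of maximal dimension among those
meeting the projection of $X$. Near $Y$ all other strata have larger dimension, so
there $X\subset S^*_YM$. By (S2), the set $X\cap S^*_YM$ is open and closed in
$S^*_YM\setminus L$.

Each fiber of $S^*_YM\setminus L\to Y$ is a sphere of dimension at least two with
finitely many points removed. It is therefore connected and dense in the sphere. So
$ss(G)$ contains the entire conormal space of $Y$ at all points of a nonempty open
subset of $Y$. A linear subspace of $\{\sigma\ge0\}$ lies in $\{\sigma=0\}$. Hence
$\partial_t$ is tangent to $Y$ on this open set, and $Y$ contains a vertical
segment. This is impossible, since the front is finite over $B$.
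\end{proof}

\subsection{Truncation of microsheaves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a microsheaf supported inside a complex Lagrangian $\Lambda$. By
Lemma~\ref{lem:model} and Corollary~\ref{cor:stalks}, it vanishes near any point
around which its microstalks vanish. By (M3), its support is then a union of
irreducible components of $\Lambda$, so it belongs to $\mshc$. In particular
$\mshc$ is closed under cones. Also by (M3), the microstalk conditions may be
tested on any dense open subset of the smooth locus of $\Lambda$. The axiom on
shifts is clear, and we verify the other two.

\emph{Orthogonality.} Let $\cF\in(\mshc)^{\le0}$ and $\cG\in(\mshc)^{\ge1}$. Let
$\Lambda$ be the union of their supports, take $p\in\Lambda$, and represent $\cG$
near $p$ by a model $G$. A morphism $\cF\to\cG$ in the Verdier quotient $\msh_p$
comes from a map of sheaves $F_1\to G$, where $F_1$ represents $\cF$. By
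Lemma~\ref{lem:model}, we may replace $F_1$ near the origin by a model $F$. After
shrinking $B$, Corollary~\ref{cor:stalks} shows that the stalks of $F$ lie in
$\cC^{\le0}$ and those of $G$ lie in $\cC^{\ge1}$. So the map is zero by (S4).

The same applies to $\cF[k]$ for all $k\ge0$. Thus the stalks of $\cH om(\cF,\cG)$
lie in degrees $\ge1$, and hence so do its sections over any open set.

\emph{Truncation triangles.} Let $\cF\in\mshc$. Near a point of its support,
represent it by a model $F$. By Proposition~\ref{prop:truncate}, the triangle
\[
\tau^{\le0}F\longrightarrow F\longrightarrow\tau^{\ge1}F
\]
defines a triangle of microsheaves with outer terms in $(\mshc)^{\le0}$ and
$(\mshc)^{\ge1}$.

Over any open set, orthogonality makes the first map of such a triangle terminal
among maps to $\cF$ from objects of $(\mshc)^{\le0}$. So the space of such
triangles is empty or contractible. These spaces form a sheaf which is locally
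nonempty, and it therefore has a global section.
\end{proof}

\section{Hom sheaves}

Here we prove Theorem~\ref{thm:hom}. The argument applies equally to Hom with
values in spectra and in $\cC$. The statement is local. So we take a complex
Lagrangian $\Lambda$ containing both supports, a chart as in
Section~\ref{sec:chart}, and models $F,G$ with microstalks $A_i,A'_j$. The sheaf
$\cH=\cH om(\cF,\cG)$ is computed by $\mu hom(F,G)$ \cite[Thm.~6.1.2]{KS}.

\subsection{Constructibility}

We follow the method of \cite{KS08}. Write $C(-,-)$ for the normal cone of a pair
of sets, and identify vectors with covectors by the symplectic form. We use three
facts. First, $ss(\mu hom(F,G))\subset C(ss(G),ss(F))$ \cite[Cor.~6.4.3]{KS}.
Second, the normal cone of two complex analytic isotropic sets is complex analytic,
$\C^*$-conic and isotropic \cite[Prop.~7.1]{KS08}. Third, a sheaf with microsupport
in a closed set of this kind is complex constructible \cite[Thm.~8.5.5]{KS}.

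\begin{lemma}\label{lem:constructible}
We have $ss(\cH)\subset C(\Lambda,\Lambda)$. Hence $\cH$ is complex constructible.
\end{lemma}

\begin{proof}
The symplectization $W\times\R\times\R_{>0}$ has Liouville form
$\sigma(dw+\re\lambda)$. On it, $\mu hom(F,G)$ is
$\cH\boxtimes1_{\{0\}\times\R_{>0}}$, and both microsupports lie in
$\Lambda\times\{0\}\times\R_{>0}$. Their normal cone consists of vectors
$v+c\,\partial_\sigma$ with $v\in C(\Lambda,\Lambda)$ and $c\in\R$. At $\sigma=1$,
the corresponding covector restricts on $W$ to
\[
\re(\iota_vd\lambda+c\lambda)=\iota_{v+c\zeta}\re d\lambda,
\]
where $\zeta$ is the Liouville field. It remains to see that
$v+c\zeta\in C(\Lambda,\Lambda)$. Write $v=\lim c_k(y_k-y'_k)$ with
$y_k,y'_k\in\Lambda$ and $c_k\to\infty$. The flow of $\zeta$ preserves $\Lambda$,
and flowing $y_k$ for time $c/c_k$ changes the limit to $v+c\zeta$.
\end{proof}

\subsection{Perversity}

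We express $P=\rho_*\cH$ through Tamarkin's internal Hom, as in \cite{Ike}, and
then apply the Morse theory argument of Andreotti and Frankel \cite{AF}.

\begin{lemma}\label{lem:N}
There are constructible sheaves $N_+$ and $N_-$ on $B\times\R_s$, vanishing for
$s\ll0$ and for $s\gg0$ respectively, with the following properties.
\begin{enumerate}
\item Each nonzero covector in $ss(N_\pm)$ over $x$ is a positive multiple of
$\re((\xi'-\xi)dx)+ds$, for some $(x,\xi),(x,\xi')\in\Lambda$.
\item Locally over $U$,
\[
N_+\cong\bigoplus_{i,j}\Hom(A_i,A'_j)_{\{s\ge g_j-g_i\}},\qquad
N_-\cong\bigoplus_{i,j}\Hom(A_i,A'_j)_{\{s<g_j-g_i\}}[1].
\]
\item $P\cong(\Gamma_{\{s\ge0\}}N_\pm)|_{s=0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q:M\to B$ be the projection. The global sections of a tower are its stalk at
the upper end, so $q^*q_*F$ is constant. Put $F_+=F$, and let $F_-$ be the cone of
$q^*q_*F\to F$. Then $F_-$ represents $\cF$ and vanishes for $t\gg0$. By
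Proposition~\ref{prop:split}, it is $\bigoplus(A_i)_{\{t<g_i\}}[1]$ locally over
$U$. Define $G_\pm$ likewise. With $\pi_1,\pi_2:M\times M\to M$ the projections,
set
\[
\cE=\cH om(\pi_1^*F_\mp,\pi_2^!G_\pm),\qquad N_\pm=\beta_*\alpha^!\cE,
\]
where $\alpha(x,t,s)=((x,t),(x,t+s))$ and $\beta(x,t,s)=(x,s)$. The vanishing of
$F_\mp$ and $G_\pm$ at opposite ends makes $\beta$ proper on the support. It also
gives the stated vanishing of $N_\pm$. These operations preserve constructibility
\cite[\S8.4]{KS}.

We have $ss(\cE)\subset(-ss(F_\mp))\times ss(G_\pm)$ \cite[Prop.~5.4.2]{KS}. The
map $\alpha$ pulls back $(-\xi,-\sigma;\xi',\sigma')$ to
$\re((\xi'-\xi)dx)+(\sigma'-\sigma)dt+\sigma'ds$. Since $L\subset\{\sigma>0\}$, the
map $\alpha$ is noncharacteristic, and (1) follows.

For the sign $+$, the $(i,j)$ summand of $\alpha^!\cE$ is the constant sheaf
$\Hom(A_i,A'_j)$ on $\{g_j-s\le t\le g_i\}$. For the sign $-$, it is the constant
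sheaf $\Hom(A_i,A'_j)[2]$ on $\{g_i<t<g_j-s\}$. Pushing forward along $t$ gives
(2).

Finally, $\mu hom(F_\mp,G_\pm)$ is by definition the microlocalization of $\cE$
along the diagonal. The preimage of the diagonal under the noncharacteristic map
$\alpha$ is $\{s=0\}$, and it maps isomorphically onto the diagonal. In this
situation \cite[Cor.~6.7.3]{KS} identifies $\mu_{\{s=0\}}(\alpha^!\cE)$ with the
direct image of $\mu hom(F_\mp,G_\pm)$ under the map of conormal bundles
$(x,t;\xi,\sigma)\mapsto(x,t;\sigma)$. This map is proper on the support. At
$\sigma=1$, the sheaf $\mu_{\{s=0\}}(\alpha^!\cE)$ is
$(\Gamma_{\{s\ge0\}}\alpha^!\cE)|_{s=0}$. Pushing forward along $t$ gives (3).
\end{proof}

If $Q$ is constructible and $\theta$ is a real analytic function proper on its
support, then $\theta_*Q$ is constructible on $\R$ \cite[Prop.~8.4.8]{KS}.
Consequently, for small $\eta>0$ the natural maps give isomorphisms
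\begin{align}
\Gamma(\{\theta>0\},Q)&\cong\Gamma(\{\theta>\eta\},Q), &
\Gamma_c(\{\theta>\eta\},Q)&\cong\Gamma_c(\{\theta>0\},Q),\label{eq:open}\\
\Gamma(\{|\theta|<\eta\},Q)&\cong\Gamma(\{\theta=0\},Q), &
\Gamma_{\{\theta=0\}}(Q)&\cong\Gamma_c(\{|\theta|<\eta\},Q).\label{eq:closed}
\end{align}
Here $\Gamma_{\{\theta=0\}}(Q)$ denotes global sections with support.

\begin{lemma}\label{lem:morse}
Let $\phi$ be a real analytic, strictly plurisubharmonic function on an open subset
of $B$, in which $\Omega=\{\phi<r\}$ is relatively compact. For $c<c'$, the object
\[
\fib\big(\Gamma(\Omega\times(-\infty,c'),N_+)\to
\Gamma(\Omega\times(-\infty,c),N_+)\big)
\]
lies in degrees $\le b+n$, and $\Gamma_c(\Omega\times(c,c'],N_-)$ lies in degrees
$\ge a+n$.
\end{lemma}

\begin{proof}
The function $\psi=1/(r-\phi)$ on $\Omega$ is positive, proper and strictly
plurisubharmonic. Apply \eqref{eq:open} with $\theta=(c-s)(r-\phi)$ to the
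$*$-extension of $N_+|_{\Omega\times(-\infty,c)}$. For small $\eta$, it shows that
$N_+$ has the same sections on $\Omega\times(-\infty,c)$ as on
$\{s+2\eta\psi<c\}$. Likewise, use $-\theta$ and the extension by zero of
$N_-|_{\Omega\times(c,\infty)}$. This shows that $N_-$ has the same compactly
supported sections on $\Omega\times(c,\infty)$ as on $\{s-2\eta\psi>c\}$. The same
statements hold for $c'$.

Let $\chi=\eta\psi+\ell$, where $\ell$ is a real linear function so small that
$0<\chi<2\eta\psi$. Put $u_\pm=s\pm\chi$. The sets $\{u_+<c\}$ and $\{u_->c\}$ lie
between the sets just compared, and similarly for $c'$. So the two objects in the
statement are retracts of
\begin{equation}\label{eq:morse}
\fib\big(\Gamma(\{u_+<c'\},N_+)\to\Gamma(\{u_+<c\},N_+)\big)
\quad\text{and}\quad\Gamma_c(\{c<u_-\le c'\},N_-).
\end{equation}

Choose $\ell$ generic. By Lemma~\ref{lem:N}(1), the $\ell$ for which $du_\pm$ meets
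$ss(N_\pm)$ over $D$ lie in a smooth image of a set of real dimension at most
$2n-2$, and we avoid them. By Sard's theorem, we may also assume that all the
functions $g_j-g_i\pm\chi$ are Morse over $U\cap\Omega$.

The function $u_\pm$ is proper on the support of $N_\pm|_{\Omega\times\R}$. So
$du_\pm$ meets $ss(N_\pm)$ at only finitely many points $m$ of
$u_\pm^{-1}[c,c']$. By the microlocal Morse lemma \cite[Cor.~5.4.19]{KS}, the
objects \eqref{eq:morse} are finite iterated extensions of the local groups
$(\Gamma_{\{u_\pm\ge u_\pm(m)\}}N_\pm)_m$ at such points. Constant sheaves do not
contribute to these groups. By Lemma~\ref{lem:N}(2), each group is therefore a sum
of objects $\Hom(A_i,A'_j)[-k]$, where $k$ is the index of a critical point of
$g_j-g_i\pm\chi$. For the sign $+$ this function is strictly plurisubharmonic, so
$k\le n$. For the sign $-$ its negative is, so $k\ge n$.
\end{proof}

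\begin{proof}[Proof of Theorem~\ref{thm:hom}]
By Lemma~\ref{lem:constructible}, the sheaves $\cH$ and $P=\rho_*\cH$ are complex
constructible. Since $\rho$ is finite, it preserves dimensions, and the stalks and
costalks of $\cH$ are summands of those of $P$. So it suffices to verify
\eqref{eq:perverse} for $P[n]$.

Let $x$ lie in a $d$-dimensional stratum $Y$ of a Whitney stratification for $P$.
Choose holomorphic coordinates $z$ centered at $x$, ranging over a polydisk of
radius $2$, in which $Y=\{z_{d+1}=\dots=z_n=0\}$. Put
\[
\phi=\sum_{k\le d}(|z_k|^2-1)^2+\sum_{k>d}|z_k|^2.
\]
Its zero set is a real $d$-torus $K\subset Y$, near which $\phi$ is strictly
plurisubharmonic. Lemma~\ref{lem:N}(3) gives
\[
\Gamma(K,P)=\Gamma\big(K\times\{0\},\Gamma_{\{s\ge0\}}N_+\big),\qquad
\Gamma_K(P)=\Gamma_{K\times\{0\}}\big((N_-)_{\{s\le0\}}\big).
\]
For the second formula, note that $(\Gamma_{\{s\ge0\}}-)|_{s=0}$ kills
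$(N_-)_{\{s>0\}}$, and equals $\Gamma_{\{s=0\}}$ on $(N_-)_{\{s\le0\}}$.

Apply \eqref{eq:closed} with $\theta=\phi+s^2$. The resulting isomorphisms factor
through the corresponding sections over $\{\phi<r\}\times(-\epsilon,\epsilon)$, for
small $r$ and $\epsilon$. So $\Gamma(K,P)$ and $\Gamma_K(P)$ are retracts of the
two objects of Lemma~\ref{lem:morse}, with $(c,c')=(0,\epsilon)$ and
$(-\epsilon,0)$ respectively. Thus $\Gamma(K,P)$ lies in degrees $\le b+n$, and
$\Gamma_K(P)$ lies in degrees $\ge a+n$.

Both the $*$-restriction and the $!$-restriction of $P$ to $Y$ are constant in the
polydisk, and $K$ has trivial normal bundle of rank $d$ in $Y$. Therefore
\[
\Gamma(K,P)\cong\bigoplus_{k=0}^d(\iota_x^*P)[-k]^{\oplus\binom dk},\qquad
\Gamma_K(P)\cong\bigoplus_{k=0}^d(\iota_x^!P)[k]^{\oplus\binom dk}.
\]
The summands with $k=d$ show that $\iota_x^*P[n]$ lies in degrees $\le b-d$, and
that $\iota_x^!P[n]$ lies in degrees $\ge a+d$.
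\end{proof}

\end{document}
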